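\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\N}{\mathcal N}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\E}{\mathbb E_\infty}
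\newcommand{\sO}{\mathcal O}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TPu}{\mathrm{TP}^{(-1)}}
\newcommand{\TCu}{\mathrm{TC}^{-(-1)}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Fil}{\mathrm{Fil}_{\mathcal N}}
\newcommand{\gr}{\mathrm{gr}_{\mathcal N}}
\newcommand{\Lp}{\text{\normalfont\pounds}}
\newcommand{\Ln}{\text{\normalfont\textlira}}
\newcommand{\Ls}{\text{\normalfont\$}}
\newcommand{\GDr}{\widehat{\mathbf G}{}^{\mathrm{Dr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\title[Even periodic enhancements of prismatization]{Even periodic enhancements of prismatization:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

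\begin{document}

\begin{abstract}
We give a short proof of Gregoric's theorem that the three prismatization stacks of a quasi-syntomic formal scheme have even periodic enhancements, whose functions are variants of topological cyclic homology and whose Quillen formal group is the Drinfeld formal group. The comparison of formal groups, due to Manam, is proved along the way. We reduce it to the integrality of one power series, which we check over the cyclotomic ring.
\end{abstract}

\maketitle

\section*{Introduction}

The prismatization stacks of Bhatt--Lurie and Drinfeld are defined without any homotopy theory. Gregoric showed in \cite{G} that they nevertheless underlie spectral stacks built from topological Hochschild homology. The purpose of this paper is to give a simpler proof of his result.

\begin{mainthm}[Theorems \ref{thm:stacks} and \ref{thm:groups}]
To a quasi-syntomic $p$-adic formal scheme $X$ one can functorially attach even periodic formal spectral stacks $\Lp X$, $\Ln X$, $\Ls X$, together with the following natural identifications.
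\begin{enumerate}[label=\textup{(\arabic*)}]
\item The underlying classical stacks are
\[
(\Lp X)^\heartsuit\simeq X^\Prism,\qquad (\Ln X)^\heartsuit\simeq X^\N,\qquad (\Ls X)^\heartsuit\simeq X^\Syn .
\]
\item The $\E$-rings of global functions are
\[
\sO(\Lp X)\simeq\TPu(X),\quad \sO(\Ln X)\simeq\TCu(X),\quad \sO(\Ls X)\simeq\TC(X)^\wedge_p .
\]
\item In each of the three cases, the Quillen formal group is the Drinfeld formal group.
\end{enumerate}
\end{mainthm}

\renewcommand{\thesubsection}{I.\arabic{subsection}}

\subsection{The existing proof}
For a quasi-regular semiperfectoid (qrsp) ring $R$, the homotopy groups of $\TC^-(R)^\wedge_p$ and $\TP(R)^\wedge_p$ are Nygaard completions of the graded rings that present $R^\N$ and $R^\Prism$. The proof in \cite{G} has three steps. It removes the completions by Manam's Frobenius untwist \cite[\S1]{Ma}. It passes to stacks using the theory of even periodization over $\mathrm{MU}$ from \cite{Gevp}. Finally, it deduces (3) from Manam's comparison and uniqueness theorems \cite[Theorem 4.7, Corollary 4.8]{Ma}, which are developed in the setting of prismatic $F$-gauges. We keep the first step and replace the other two.

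\subsection{Outline of the argument}
For (1) and (2), we attach to an even ring spectrum $E$ the geometric realization of the formal spectra of the completed rings $E\otimes\MUP^{\otimes\bullet+1}$. Its classical stack and its functions are both computed by faithfully flat descent for the ordinary graded ring $\pi_*E$. This requires no $\mathrm{MU}$-algebra structure, no spectral $\Gm$-quotients, and no quasi-syntomic descent for spectral stacks.

The main simplification is in (3). Both formal groups have cotangent line $\sO\{1\}$. Over a torsion-free ring, the only candidate for an isomorphism inducing the identity on this line is the series $\exp_{F'}\circ\log_F$. So an isomorphism found on a torsion-free cover automatically descends, and automatically respects the gluing that defines $\Z_p^\Syn$. It extends over the Nygaard filtration because the graded pieces of that filtration are torsion-free.

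This leaves one computation, over $\Z_p^{\mathrm{cyc}}$. There the roots of unity give a character $\chi$ of the Quillen formal group. After normalizing $\chi$, the function
\[
z=\frac{\chi-1}{q-1}
\]
is a coordinate, and in it the group law is Drinfeld's $z_1+z_2+(q-1)z_1z_2$. The argument uses no structure theory of $F$-gauges or $F$-crystals, no Galois actions, and no computation of $K$-groups.

\subsection{Relation to earlier work}
The Main Theorem and the definition of the stacks as colimits over qrsp rings are Gregoric's. The comparison of formal groups and the unique extension to $\Z_p^\Syn$ are Manam's. The arguments of Section \ref{sec:untwist} come from \cite[\S1]{Ma} and \cite[\S1]{G}, and are included to make the proof complete. Descent along $\MUP$ is taken from \cite{Gevp}, which builds on \cite{HRW}; the non-formal version of Lemma \ref{lem:per} is known from there.

The link between the multiplicative group and $\THH$ of perfectoid rings goes back to Hesselholt \cite{He} and Morava \cite{Mo}, and Manam likewise works over a perfectoid ring containing the $p$-power roots of unity. Lemma \ref{lem:bott} is a weak form of the Bott element computations of \cite{He} and \cite{ALB}; as in the latter, we detect that element by the Dennis trace. Spectral prismatization in greater generality is the subject of work of Devalapurkar, Hahn, Raksit, Senger and Yuan, described in the introduction of \cite{G}.

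No result of \cite{G} or \cite{Ma} is assumed. Besides the definition of formal spectral stacks, we cite the standard descriptions of prisms, of $\TC^-$ and $\TP$, and of prismatization for qrsp rings; Drinfeld's formula for his group over the $q$-de Rham prism; and the basic properties of the trace map. Each is stated before it is used.

\subsection{Conventions}
The prime $p$ is arbitrary. From now on $\TC^-$, $\TP$ and $\TC$ are $p$-completed, while $\THH$ is not. We write $R^?$ for $\Spf(R)^?$. Formal groups are smooth, commutative and one-dimensional. Formal schemes and qrsp rings are taken in a fixed universe, and stacks in a larger one.

Let $E$ be an $\E$-ring and $J\subseteq\pi_0E$ a finitely generated ideal. An $E$-module $M$ is $J$-complete if and only if each $\pi_nM$ is derived $J$-complete \cite[Theorem 7.3.4.1]{SAG}. The spectral sequence for completion \cite{GrM} gives the following.
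\begin{enumerate}[label=$(*)$]
\item If the derived $J$-completions of all the $\pi_nM$ are concentrated in degree zero, then they are the homotopy groups of $M^\wedge_J$.
\end{enumerate}

\section{The Frobenius untwists}\label{sec:untwist}

We begin with the prismatic and topological background.

\begin{summary}\label{sum:prisms}
Let $R$ be qrsp, with initial prism $(\Prism_R,I)$, Frobenius $\phi$, and Nygaard filtration $\Fil^i=\phi^{-1}(I^i)$, which is all of $\Prism_R$ for $i\le0$. Choose a surjection $P\to R$ from a perfectoid ring and a generator $d$ of the prismatic ideal of $\Prism_P$, and put $\xi=\phi^{-1}(d)\in\Prism_P$. Since $d\equiv\xi^p\bmod p$, the ideals $(p,I)$ and $(p,\xi)$ define the same topology.
\begin{enumerate}[label=(\alph*)]
\item The ring $\Prism_R$ is classically $(p,d)$-complete, $d$ is a nonzerodivisor in it, and $\Prism_R/d$ is $p$-completely flat over $R$ \cite[\S7]{BS}.
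\item The maps $\phi/d^i:\gr^i\to\Prism_R/d$, $i\geq 0$, are injective. Their images form an increasing filtration, whose union has derived $p$-completion $\Prism_R/d$ \cite[Construction 7.6, Theorem 12.2]{BS}.
\item The Breuil--Kisin module $\Prism_R\{1\}$ is free of rank one, with a natural $\phi$-semilinear map $\varphi:\Prism_R\{1\}\to I^{-1}\Prism_R\{1\}$ taking generators to generators \cite[\S2.5]{BLa}.
\end{enumerate}
\end{summary}

Each $\Fil^i$ is the kernel of a map of derived complete modules, so it is derived complete. Being separated, it is also classically complete. Consider the graded rings
\[
S_*(R)=\bigoplus_{i\in\Z}\Fil^i\,\Prism_R\{i\},\qquad L_*(R)=\bigoplus_{i\in\Z}\Prism_R\{i\},
\]
and their degreewise Nygaard completions $\widehat S_*$ and $\widehat L_*$. The inclusion and the divided Frobenius are graded ring maps $\can,\varphi:S_*\to L_*$. The second takes $\Fil^{i+j}\Prism_R\{i\}$ into $I^j\Prism_R\{i\}$, so it extends by continuity to $\widetilde\varphi:\widehat S_*\to L_*$.

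\begin{theorem}[{\cite[Theorem 1.12, \S\S3--4]{BMS}, \cite[Theorem 13.1]{BS}, \cite[\S\S6.2--6.3]{BLa}}]\label{thm:BMS}
For qrsp $R$, the $\E$-rings $\TC^-(R)$ and $\TP(R)$ are even, and naturally
\[
\pi_{2*}\TC^-(R)\cong\widehat S_*(R),\qquad \pi_{2*}\TP(R)\cong\widehat L_*(R).
\]
The maps $\can,\varphi_{\mathrm{NS}}:\TC^-(R)\to\TP(R)$, whose equalizer is $\TC(R)$, induce the inclusion and the composite $\widehat S_*\xrightarrow{\widetilde\varphi}L_*\to\widehat L_*$ respectively. For quasi-syntomic $X$, the ring $\TC(X)$ is the limit of the $\TC(R)$ over all maps $\Spf(R)\to X$ with $R$ qrsp.
\end{theorem}

\begin{cons}[Manam]
Let $\TPu(R)$ be obtained from $\TC^-(R)$ by inverting all homogeneous classes that $\widetilde\varphi$ sends to units, and then $(p,I)$-completing. It is the initial complete $\TC^-(R)$-algebra in which these classes are invertible. Maps of qrsp rings preserve these classes, so it is functorial in $R$.
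\end{cons}

\begin{prop}\label{prop:TP}
The ring $\TPu(R)$ is even, and the map $\TC^-(R)\to\TPu(R)$ is naturally identified on $\pi_{2*}$ with $\widetilde\varphi:\widehat S_*\to L_*$. The map $\varphi_{\mathrm{NS}}$ factors uniquely through it, by a map $\iota:\TPu(R)\to\TP(R)$ that induces the completion $L_*\to\widehat L_*$.
\end{prop}

\begin{proof}
Choose a generator $e$ of $\Prism_R\{1\}$ and put $t=e^{-1}\in S_{-1}$ and $u=\xi e\in S_1$. Then $\widetilde\varphi(u)=d\cdot\varphi(e)$ is a unit of $L_*$. Write $\widehat S_*[u^{-1}]=D[u^{\pm1}]$ with $D$ in degree zero. Since $t$ is a nonzerodivisor in $\widehat S_*$, the element $\xi=ut$ is one in $D$, and
\[
D/\xi=\varinjlim\big(\gr^0\xrightarrow{\ \xi\ }\gr^1\xrightarrow{\ \xi\ }\cdots\big).
\]
The map $\widetilde\varphi:D\to\Prism_R$ sends $\xi$ to $d$, and induces $\phi/d^i$ on $\gr^i$. By Summary \ref{sum:prisms}(b), it becomes an equivalence after derived reduction modulo $(\xi,p)$. Hence it exhibits $\Prism_R$ as the derived $(p,\xi)$-completion of $D$.

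By $(*)$, the completion of $\TC^-(R)[u^{-1}]$ is even with homotopy ring $L_*$. All the required classes are invertible in it, so it is $\TPu(R)$. Viewed as a $\TC^-(R)$-algebra through $\varphi_{\mathrm{NS}}$, the ring $\TP(R)$ is complete and $u$ is invertible in it, which gives $\iota$. Finally, a map of graded $\widehat S_*$-algebras from the completed localization $L_*$ to a degreewise derived complete algebra is unique. This identifies $\pi_{2*}\iota$ and proves naturality.
\end{proof}

\begin{cons}[Gregoric]
Define
\[
\TCu(R)=\TC^-(R)\times_{\can,\,\TP(R),\,\iota}\TPu(R).
\]
Let $\can:\TCu(R)\to\TPu(R)$ be the second projection. Let $\varphi$ be the first projection followed by the localization map, which we again call $\widetilde\varphi$. For quasi-syntomic $X$, define $\TPu(X)$ and $\TCu(X)$ as the limits over all $\Spf(R)\to X$ with $R$ qrsp.
\end{cons}

\begin{prop}\label{prop:TC}
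For qrsp $R$, the ring $\TCu(R)$ is even, and the maps $\can,\varphi:\TCu(R)\to\TPu(R)$ induce $\can,\varphi:S_*\to L_*$ on $\pi_{2*}$. Their equalizer is naturally $\TC(R)$.
\end{prop}

\begin{proof}
Since $L_i/S_i=\widehat L_i/\widehat S_i$, the sequence $0\to S_i\to\widehat S_i\oplus L_i\to\widehat L_i\to0$ is exact. The claims about homotopy groups follow by Mayer--Vietoris. A map into the equalizer consists of maps $x$ into $\TC^-(R)$ and $y$ into $\TPu(R)$, with homotopies $\can(x)\simeq\iota(y)$ and $y\simeq\widetilde\varphi(x)$. Eliminating $y$ leaves $x$ and a homotopy $\can(x)\simeq\varphi_{\mathrm{NS}}(x)$, that is, a map into $\TC(R)$.
\end{proof}

\section{The even periodic stacks}\label{sec:stacks}

For a graded ring $T_*$ with an adic topology on $T_0$, defined by a finitely generated ideal $J$, put
\[
[T_*]=\varinjlim_k\,\Spec(T_*/J^kT_*)/\Gm .
\]
This classical stack has a tautological line bundle, given by the graded module $T_{*+1}$. If $T_1$ contains a unit, then $[T_*]=\Spf(T_0)$ and the tautological bundle is given by $T_1$.

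\begin{summary}[{\cite[\S\S5.5, 6.1]{Bh}, \cite[\S6]{BLb}; see also \cite[\S6]{GM}}]\label{sum:stacks}
The prismatization stacks have the following description.
\begin{enumerate}[label=(\alph*)]
\item Naturally in qrsp $R$, we have $R^\Prism=[L_*(R)]$ and $R^\N=[S_*(R)]$, for the $(p,I)$-adic topology. The maps $j_{\mathrm{dR}},j_{\mathrm{HT}}:R^\Prism\to R^\N$ are induced by $\can$ and $\varphi$, and the tautological bundles are the Breuil--Kisin twists $\sO\{1\}$.\footnote{The Rees algebra is often written without the twists $\{i\}$. Inserting them leaves the quotient stack unchanged and tensors its tautological bundle with $\Prism_R\{1\}$.}
\item For $?\in\{\Prism,\N\}$, the functor $X\mapsto X^?$ on quasi-syntomic formal schemes takes \v Cech nerves of quasi-syntomic covers to colimit diagrams of fpqc stacks. The stack $X^?$ is the colimit of the $R^?$ over all $\Spf(R)\to X$ with $R$ qrsp.
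\item The stack $X^\Syn$ is the coequalizer of $j_{\mathrm{dR}}$ and $j_{\mathrm{HT}}$. Its line bundle $\sO\{1\}$ is glued using the identifications of tautological bundles induced by $\can$ and $\varphi$.
\end{enumerate}
\end{summary}

\begin{summary}\label{sum:spectral}
We use the definitions of \cite[Summary 2.1]{G}. Even periodic formal spectral stacks are accessible fpqc sheaves on even periodic adic $\E$-rings. They admit colimits, and each complete even periodic adic $\E$-ring $B$ defines such a stack $\Spf(B)$. The underlying classical stack and the global functions are extended by descent from
\[
\Spf(B)^\heartsuit=\Spf(\pi_0B),\qquad \sO(\Spf(B))=B.
\]
Thus $(-)^\heartsuit$ preserves colimits and $\sO$ takes colimits to limits.

The modules $\pi_2B$ and the formal groups $\Spf B^0(\CP^\infty)$ are compatible with base change. They define a line bundle $\pi_2\sO_{\mathfrak X}$ and the \emph{Quillen formal group} on $\mathfrak X^\heartsuit$, compatibly with pullback along maps of even periodic stacks $\mathfrak X$. Restriction to $\CP^1$ identifies the cotangent line of this group with $\pi_2\sO_{\mathfrak X}$.
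\end{summary}

Call an adic $\E$-ring $E$ \emph{admissible} if it is even and complete, and has an ideal of definition $(p,d)$ with $d$ a nonzerodivisor on $\pi_*E$. By Section \ref{sec:untwist}, the rings $\TPu(R)$ and $\TCu(R)$ are admissible for the $(p,I)$-adic topology, and $\can$ and $\varphi$ are continuous. Let $\MUP$ be periodic complex bordism with its Thom $\E$-structure, and put
\[
E^n=\big(E\otimes_{\mathbf S}\MUP^{\otimes(n+1)}\big)^\wedge_{(p,d)}.
\]

\begin{lemma}\label{lem:per}
Let $E$ be admissible. Each $E^n$ is even periodic, and the stack
\[
\Per(E)=\varinjlim_{[n]\in\Delta^{\mathrm{op}}}\Spf(E^n)
\]
satisfies $\Per(E)^\heartsuit\simeq[\pi_{2*}E]$ and $\sO(\Per(E))\simeq E$, naturally in $E$. The line bundle $\pi_2\sO_{\Per(E)}$ is naturally the tautological one.
\end{lemma}

\begin{proof}
Let $B^n=E\otimes\MUP^{\otimes(n+1)}$, so that $B^\bullet$ is the \v Cech conerve of $E\to B^0$. As a spectrum, $\MUP$ is a sum of even shifts of $\mathrm{MU}$, which has only even cells. Since $E$ is even, $\pi_*B^0$ is free over $\pi_*E$ on a nonempty set of even generators. Hence $B^n$ is even, and $\pi_{2*}B^\bullet$ is the \v Cech conerve of the faithfully flat map $\pi_{2*}E\to\pi_{2*}B^0$.

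We first check that completion preserves evenness. Each homotopy group of $B^n$ is a direct sum $M=\bigoplus M_\alpha$ of homotopy groups of $E$. The $M_\alpha$ are $d$-torsion-free and derived complete, hence classically $d$-complete. So the derived $d$-completion of $M$ is $M'=\varprojlim M/d^k$, and it embeds in $\prod M_\alpha$. This product is derived $p$-complete, whence $\Hom(\Q_p/\Z_p,M')=0$. That is, the derived $p$-completion of $M'$ is concentrated in degree zero. By $(*)$, the ring $E^n$ is even and $\pi_{2*}E^n$ is the degreewise derived completion of $\pi_{2*}B^n$. As an $\MUP$-algebra, $E^n$ has a unit in degree $2$.

Derived completion does not change quotients by powers of $(p,d)$, so
\[
\Spf(\pi_0E^\bullet)=[\pi_{2*}E^\bullet]=[\pi_{2*}B^\bullet].
\]
This is the \v Cech nerve of the fpqc cover $[\pi_{2*}B^0]\to[\pi_{2*}E]$, and the tautological bundle pulls back on it to $\pi_2E^\bullet$. This proves the claims about $\Per(E)^\heartsuit$.

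Faithful flatness also makes the augmented complex $\pi_*E\to\pi_*B^\bullet$ exact, so $E\simeq\Tot B^\bullet$. Completion commutes with limits, and therefore $E\simeq\Tot E^\bullet=\sO(\Per(E))$.
\end{proof}

\begin{cons}\label{cons:loops}
For quasi-syntomic $X$, define
\[
\Lp X=\varinjlim_{\Spf(R)\to X}\Per\big(\TPu(R)\big),\qquad
\Ln X=\varinjlim_{\Spf(R)\to X}\Per\big(\TCu(R)\big),
\]
where $R$ runs through qrsp rings. Let $\Ls X$ be the coequalizer of the two maps $\Lp X\rightrightarrows\Ln X$ induced by $\can$ and $\varphi$.
\end{cons}

\begin{remark}
A map from $E$ to an even periodic ring $B$ extends to $E\otimes\MUP$ after the flat cover $B\to B\otimes\MUP$. In this way $\Per(E)$ is a \v Cech presentation of the even periodization of $\Spf(E)$, which is the local model used in \cite{G}. We do not need this interpretation.
\end{remark}

\begin{theorem}\label{thm:stacks}
Parts \textup{(1)} and \textup{(2)} of the Main Theorem hold for these stacks. In all three cases $\pi_2\sO\simeq\sO\{1\}$, naturally in $X$ and compatibly with the maps $\Lp X\rightrightarrows\Ln X\to\Ls X$.
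\end{theorem}

\begin{proof}
Consider the diagram
\[
\Per\big(\TPu(R)\big)\rightrightarrows\Per\big(\TCu(R)\big).
\]
By Lemma \ref{lem:per}, Proposition \ref{prop:TC} and Summary \ref{sum:stacks}(a), its underlying classical diagram is $j_{\mathrm{dR}},j_{\mathrm{HT}}:R^\Prism\rightrightarrows R^\N$, with $\pi_2\sO$ corresponding to $\sO\{1\}$. Take the colimit over $R$ and then the coequalizer. Summary \ref{sum:stacks}(b),(c) gives (1) and the claim about $\pi_2\sO$.

On global functions the same diagram is $\can,\varphi:\TCu(R)\rightrightarrows\TPu(R)$, whose equalizer is $\TC(R)$. Taking the limit over $R$ gives (2).
\end{proof}

\section{Recovering the Drinfeld formal group}\label{sec:groups}

Let $C_0=\Z[\mu_{p^\infty}]$ be the ring of integers of $\Q(\mu_{p^\infty})$, and let $C=\Z_p^{\mathrm{cyc}}$ be its $p$-completion. The ring $C$ is perfectoid, with prism
\[
A=\Prism_C=W(C^\flat)=\Z_p[q^{1/p^\infty}]^\wedge_{(p,q-1)},\qquad \phi(q)=q^p,
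\]
and we may take
\[
d=\frac{q^p-1}{q-1},\qquad \xi=\frac{q-1}{q^{1/p}-1}.
\]
Here $\Fil^iA=\xi^iA$ and $A/\xi\cong C$. In particular $A$ is Nygaard-complete, so $\iota$ identifies $\TPu(C)$ with $\TP(C)$. The ring $A$ is $p$-torsion-free and $p$-adically separated, and $q-1$ is nonzero in the domain $A/p=C^\flat$. Hence $q-1$ is a nonzerodivisor and $A/(q-1)$ is torsion-free.

A \emph{framing} of a formal group over one of our stacks is an isomorphism of its cotangent line with $\sO\{1\}$. An isomorphism of framed formal groups is \emph{strict} if it respects the framings. The Quillen formal groups are framed by Theorem \ref{thm:stacks}. Drinfeld defines his formal group $\GDr$ over $\Z_p^\Prism$ as the Cartier dual of the kernel of $\Gm\to\Gm^\Prism$. We need only the following facts about it.

\begin{theorem}[{\cite[Theorem 2.7.10, \S\S2.9--2.10]{Dr}}]\label{thm:Dr}
The group $\GDr$ has a canonical framing. Its pullback to the $q$-de Rham prism $\Z_p[[q-1]]$, and hence to $\Spf(A)$, has a coordinate with group law
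\[
z_1+z_2+(q-1)z_1z_2 .
\]
The differential of this coordinate corresponds under the framing to a generator $e\in A\{1\}$ with $\varphi(e)=e/d$.
\end{theorem}

In Drinfeld's terms, the last formula is the derivative of his map $\phi^*\GDr\to\GDr$, which is multiplication by $d$ in these coordinates.

The Drinfeld formal group over $\Z_p^\Syn$ is characterized in \cite[Corollary 4.8]{Ma} and \cite[\S3]{G} as the unique framed extension of $\GDr$.\footnote{It is equivalent to ask for an extension whose cotangent line is isomorphic to $\sO\{1\}$. Two framings over $\Z_p^\Prism$ differ by a unit of $H^0(\Z_p^\Prism,\sO)=\Z_p$ \cite[Corollary 4.7.2]{DrP}, by which one can rescale.} Over $X^\Prism$, $X^\N$ and $X^\Syn$ it is defined by pullback. Both the existence and the uniqueness of the extension will come out of the proof.

\begin{lemma}\label{lem:rigid}
Let $?\in\{\Prism,\N,\Syn\}$, and let $G$ and $G'$ be framed formal groups over $\Z_p^?$. Suppose that their pullbacks along $\Spf(A)\to\Z_p^\Prism\to\Z_p^?$ are strictly isomorphic, where for $?=\N$ the last map is $j_{\mathrm{dR}}$. Then there is a unique strict isomorphism $G\simeq G'$.
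\end{lemma}

\begin{proof}
First let $?\in\{\Prism,\N\}$. The map $\Z_p\to C$ is a quasi-syntomic cover, and each term $R$ of its \v Cech conerve is torsion-free and qrsp \cite[Lemma 4.30]{BMS}. By Summary \ref{sum:prisms}(a), the ring $\Prism_R/d$ is torsion-free. Hence so are all the $\Prism_R/d^k$, and so is $\Prism_R$. Thus $R^?=[T_*]$ for a torsion-free graded ring $T_*$, namely $L_*(R)$ or $S_*(R)$.

Every framed formal group over $[T_*]$ has a coordinate, meaning a splitting of $\mathcal I\to\mathcal I/\mathcal I^2=\sO\{1\}$, where $\mathcal I$ is the ideal of the zero section. Indeed, with $J=(p,d)$, quasi-coherent sheaves on $\Spec(T_*/J^k)/\Gm$ are graded modules, among which $\sO\{1\}$ is projective. So compatible splittings modulo $(J^k,\mathcal I^{k+1})$ can be chosen by induction on $k$. Moreover $H^0([T_*],\sO\{i\})=\varprojlim_k T_i/J^kT_i=T_i$. In coordinates, then, $G$ and $G'$ become graded formal group laws $F$ and $F'$ over $T_*$, and a strict isomorphism is a series
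\[
f(x)=x+\sum_{i\ge1}b_ix^{i+1},\qquad b_i\in T_i,
\]
carrying $F$ to $F'$. Over the $\Q$-algebra $T_*[1/p]$ there is exactly one such series, namely $\exp_{F'}\circ\log_F$. So there is at most one strict isomorphism over $R^?$.

It follows that a strict isomorphism over $C^?$ has equal pullbacks along the two maps from $(C\widehat\otimes_{\Z_p}C)^?$, and so descends by Summary \ref{sum:stacks}(b). Therefore a strict isomorphism over $\Z_p^?$ is unique, and it exists as soon as one exists over $C^?$. This proves the lemma for $?=\Prism$.

For $?=\N$, choose coordinates over $C^\N$. The coefficients $b_i$ of $\exp_{F'}\circ\log_F$ lie in $S_i(C)[1/p]$. By hypothesis they also lie in $L_i(C)$. The quotient $L_i(C)/S_i(C)\cong A/\xi^i$ is an iterated extension of copies of $C$, so it is torsion-free. Hence $b_i\in S_i(C)$, as required.

For $?=\Syn$, the previous case gives a unique strict isomorphism over $\Z_p^\N$. Its restrictions along $j_{\mathrm{dR}}$ and $j_{\mathrm{HT}}$ are strict isomorphisms between the same two framed formal groups over $\Z_p^\Prism$. They agree by uniqueness, so the isomorphism descends to the coequalizer.
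\end{proof}

It remains to compute the Quillen formal group of $\TP(C)$. We use two facts about the cyclotomic trace. It is a map of $\E$-rings \cite{BGT}. For a commutative ring $R$, the resulting map $R^\times\to K_1(R)\to\pi_1\THH(R)=\Omega^1_{R/\Z}$ is $\dlog$, up to a sign convention \cite[Lemma 2.2]{ALB}.

\begin{cons}
Choose an isomorphism $\mu_{p^\infty}\cong\Z[1/p]/\Z$. The Bockstein $B\mu_{p^\infty}\to K(\Z,2)=\CP^\infty$ is a map of $\E$-groups and an isomorphism on mod $p$ homology. It therefore induces an equivalence of $p$-completed spherical group rings. Viewing roots of unity as automorphisms of the free $C_0$-module of rank one gives a ring map $\mathbf S[B\mu_{p^\infty}]\to K(C_0)$. Composing with the trace and completing, we obtain a ring map
\[
\chi:\mathbf S[\CP^\infty]\to\TC(C).
\]
Let $\beta\in\pi_2\TC(C)$ be its restriction to the $2$-cell of the summand $\Sigma^\infty\CP^\infty$.
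\end{cons}

\begin{lemma}\label{lem:bott}
The image of $\beta$ in $\pi_2\TP(C)=Ae$ is $\lambda(q-1)e$ for some $\lambda\in\Z_p^\times$.
\end{lemma}

\begin{proof}
Write the image as $ae$. It is fixed by $\varphi$, because it comes from $\TC$. Thus $\phi(a)=d\cdot a$. The element $q-1$ satisfies the same equation and is a unit of $W(\operatorname{Frac}C^\flat)$. So $\lambda=a/(q-1)$ is fixed by $\phi$, and lies in $W(\mathbf F_p)=\Z_p$.

Suppose that $p$ divides $\lambda$. In $\pi_2\TC^-(C)$ we have $\beta=\lambda(q^{1/p}-1)u$, where $u=\xi e$. The ring map $\TC^-(C)\to\THH(C)^\wedge_p=\THH(C_0)^\wedge_p$ kills $t=e^{-1}$, which has negative degree. Hence it kills $\xi=ut$, and so sends $q^{1/p}$ to a primitive $p$-th root of unity $\rho\in C_0$. The image of $\beta$ in $\pi_2(\THH(C_0)^\wedge_p)$ is therefore divisible by $p(\rho-1)$.

Apply the natural map
\[
\partial:\pi_2(Y^\wedge_p)\to\pi_2(Y/p^2)\to\pi_1(Y)[p^2].
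\]
For $Y=\Sigma^\infty B\mu_{p^\infty}$ it takes the $2$-cell to a primitive $p^2$-th root of unity $\zeta$. For $Y=\THH(C_0)$ it is $C_0$-linear, and by naturality it takes $\beta$ to $\pm\dlog\zeta$. So $\dlog\zeta$ is $p(\rho-1)$ times a $p^2$-torsion element, and is killed by $p/(\rho-1)\in C_0$.

This is impossible. Let $m\ge2$, and let $\eta$ be a primitive $p^m$-th root of unity with $\eta^{p^{m-2}}=\zeta$. The module $\Omega^1_{\Z[\eta]/\Z}$ is generated by $\dlog\eta$. Differentiating the cyclotomic polynomial shows that its annihilator is generated by $p^m/(\rho-1)$. Hence
\[
\frac p{\rho-1}\dlog\zeta=\frac{p^{m-1}}{\rho-1}\dlog\eta\ne0
\]
in $\Omega^1_{\Z[\eta]/\Z}$. As this holds for every $m$, it holds in the colimit $\Omega^1_{C_0/\Z}$.
\end{proof}

\begin{prop}\label{prop:cyc}
The Quillen formal group of $\TP(C)$ has a coordinate with differential $e$ and group law $z_1+z_2+(q-1)z_1z_2$.
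\end{prop}

\begin{proof}
Choose any coordinate $x$ with differential $e$, so that $\TP(C)^0(\CP^\infty)=A[[x]]$, and let $F$ be its group law. The ring map $\chi$ defines a class in this cohomology ring with
\[
\chi(F(x,y))=\chi(x)\chi(y),\qquad \chi(x)=1+\lambda(q-1)x+\cdots .
\]
Since $\lambda\in\Z_p^\times$, the binomial series $\chi^{1/\lambda}$ lies in $A[[x]]$ and is again multiplicative. We may thus assume $\lambda=1$. Differentiating in $y$ at $y=0$ gives
\[
\chi'(x)\,\frac{\partial F}{\partial y}(x,0)=(q-1)\chi(x).
\]
The second factor on the left is a unit, so $\chi'\equiv0\bmod(q-1)$. Since $A/(q-1)$ is torsion-free, $\chi\equiv1\bmod(q-1)$. Therefore
\[
z=\frac{\chi(x)-1}{q-1}=x+\cdots
\]
is a coordinate with differential $e$. The multiplicativity of $\chi=1+(q-1)z$ gives the stated group law.
\end{proof}

\begin{theorem}\label{thm:groups}
The group $\GDr$ has a framed extension to $\Z_p^\Syn$, unique up to unique strict isomorphism. For every quasi-syntomic $X$, its pullbacks to $X^\Prism$, $X^\N$ and $X^\Syn$ are naturally the Quillen formal groups of $\Lp X$, $\Ln X$ and $\Ls X$.
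\end{theorem}

\begin{proof}
Let $G$ be the Quillen formal group of $\Ls\Spf(\Z_p)$. By Theorem \ref{thm:stacks}, it is a framed formal group over $\Z_p^\Syn$. There are maps of even periodic stacks
\[
\Spf(\TP(C))\longleftarrow\Per(\TP(C))\longrightarrow\Lp\Spf(\Z_p)\longrightarrow\Ls\Spf(\Z_p),
\]
and the first induces the identity of $\Spf(A)$ on classical stacks. So the pullback of $G$ to $\Spf(A)$ is the Quillen formal group of $\TP(C)$, framed by $\pi_2\TP(C)=A\{1\}$. By Proposition \ref{prop:cyc} and Theorem \ref{thm:Dr}, it is strictly isomorphic to the pullback of $\GDr$.

Lemma \ref{lem:rigid} for $?=\Prism$ now shows that $G$ is a framed extension of $\GDr$. The same lemma for $?=\Syn$ shows that it is the only one. Finally, the stacks $\Lp X$, $\Ln X$ and $\Ls X$ map naturally to $\Ls\Spf(\Z_p)$, so their Quillen formal groups are the pullbacks of $G$.
\end{proof}

This completes the proof of the Main Theorem.

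\begin{remark}
The proof of \cite[Lemma 2.2]{G} makes $\TCu(R)$ an $\mathrm{MU}$-algebra by regarding it as a $\Z$-algebra. That is not possible for $R=C$. The Quillen formal group of $\TP(C)$ would then be additive, whereas by Proposition \ref{prop:cyc} its $p$-series modulo $p$ is $(q-1)^{p-1}z^p\neq0$. Lemma \ref{lem:per} avoids the issue by tensoring with $\MUP$ over the sphere.
\end{remark}

\end{document}
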